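# The rate of convergence in the Denjoy–Wolff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Zamorano and Zarvalis characterized the parabolic semigroups of the upper half-plane whose orbits tend to infinity at the slowest possible rate, $\sqrt t$. We determine the rate, up to a bounded factor, for every non-elliptic semigroup and every non-elliptic holomorphic self-map. The rates that occur are exactly the increasing functions $b$ with $b^2$ convex and $\log b$ concave. The limit of $|f^n(z)|/\sqrt n$ always exists in $(0,\infty]$, and we compute it. In the ball of dimension at least two, by contrast, there is no universal rate.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, and let $\mathcal P$ be the class of holomorphic functions $G:\mathbb H\to\mathbb H\cup\mathbb R$ with $G\not\equiv0$. Each has a Herglotz representation
$$G(z)=\alpha z+\beta+\int_{\mathbb R}\frac{1+sz}{s-z}\,d\mu(s),$$
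where $\alpha=\angle\lim_{z\to\infty}G(z)/z\ge0$, $\beta\in\mathbb R$, and $\mu$ is a finite positive measure.

By the theorems of Julia–Wolff and Berkson–Porta (see [BCD]), $\mathcal P$ parametrizes both kinds of dynamics with Denjoy–Wolff point $\infty$:

* **Discrete time:** $f(z)=z+G(z)$, with orbits $z_t=f^t(z_0)$ for $t=0,1,2,\dots$
* **Continuous time:** the semigroup $(\phi_t)$ with generator $G$, with orbits $z_t=\phi_t(z_0)$ for $t\ge0$.

Every fixed-point-free self-map or semigroup of the disc is conjugate to one of these. In the disc, the distance from the orbit to the Denjoy–Wolff point is $2/|z_t+i|$. We write $d_{\mathbb H}$ for the distance of the metric $|dz|/(2\operatorname{Im}z)$.

### Previous results

In continuous time, Betsakos [B] proved that $\liminf|z_t|/\sqrt t>0$; explicit constants are given in [BCZ]. Generators with power asymptotics are studied in [EKRS]. The main theorem of Cruz-Zamorano and Zarvalis [CZ1] concerns parabolic semigroups of zero hyperbolic step. It says that $\limsup|z_t|/\sqrt t<\infty$ if and only if
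$$\alpha=0,\qquad \int s^2\,d\mu<\infty,\qquad \beta=\int s\,d\mu, \tag{1}$$
and that $z_t/\sqrt t$ then converges.

In discrete time, extremal rates for hyperbolic maps and for parabolic maps of positive step are treated in [CZ2]. For zero step, [CZ1] notes that no universal lower bound is known. The best general bounds I know are due to Christodoulou and Zarvalis [ChZ]. Assuming that the Koenigs domain is not $\mathbb C$, they prove
$$d_{\mathbb H}(z_0,z_n)\ge\frac{\log n}{4+\varepsilon}-C_\varepsilon,\qquad \liminf_{n\to\infty}\frac{\log|z_n|}{\log n}\ge\frac14 .$$
They improve the second bound when the orbit is non-tangential or the Koenigs domain has non-polar boundary. Under (1), scaling limits of the iterates are also known from the monotone central limit theorem; see [W].

### New results

The first theorem gives the rate of every orbit. It assumes nothing about univalence, type, slope or boundary regularity.

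**Theorem A.** *Let $G\in\mathcal P$.*

1. *Let $f=\mathrm{id}+G$, and define $Y_0=1$, $Y_{n+1}=Y_n+|G(iY_n)|$. Then*
$$C^{-1}Y_n\le|f^n(i)|\le CY_n\qquad(n\ge0),$$
*where $C$ depends only on an upper bound for $|G(i)|$.*
2. *Let $Y$ solve $Y'=|G(iY)|$, $Y(0)=1$. Then, with an absolute constant $C$,*
$$C^{-1}Y(t)\le|\phi_t(i)|\le CY(t)\qquad(t\ge0).$$

Starting at $z_0$ instead of $i$ costs at most a factor $e^{2d_{\mathbb H}(i,z_0)}$, by (2) below. Thus the modulus of $G$ on the imaginary axis gives the rate even for tangential orbits.

Let $\mathcal R$ be the class of strictly increasing functions $b:[0,\infty)\to(0,\infty)$ such that $b^2$ is convex and $\log b$ is concave.

**Theorem B.** *Every orbit, in discrete or continuous time, satisfies $|z_t|\asymp b(t)$ for some $b\in\mathcal R$. Conversely, for every $b\in\mathcal R$ there is a semigroup, and hence a self-map, whose orbits satisfy $|z_t|\asymp b(t)$.*

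The rates $\sqrt{1+t}$ and $e^{\lambda t}$ are the two extreme cases, in which $b^2$ or $\log b$ is affine. At the slow end we obtain an exact limit.

**Theorem C.** *For every $G\in\mathcal P$, the limit $V=\lim_{y\to\infty}y|G(iy)|$ exists in $(0,\infty]$. Every orbit, in discrete or continuous time, satisfies*
$$\lim_{t\to\infty}\frac{|z_t|}{\sqrt t}=\sqrt{2V},\qquad \lim_{t\to\infty}\Big(d_{\mathbb H}(i,z_t)-\tfrac14\log t\Big)=\tfrac14\log(2V).$$
*Moreover, $V<\infty$ if and only if (1) holds. In that case $V=\int(1+s^2)\,d\mu$ and $z_t/\sqrt t\to i\sqrt{2V}$.*

This extends the theorem of [CZ1] to all self-maps and replaces its $\limsup$ hypothesis by $\liminf$. It also gives the sharp universal bound $|\varphi^n(\zeta)-\tau|=O(n^{-1/2})$ for every holomorphic self-map $\varphi$ of the disc with boundary Denjoy–Wolff point $\tau$.

Criterion (1) is the case $p=2$ of the following statement.

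**Corollary D.** *Let $0<p\le2$. In discrete or continuous time, $|z_t|\asymp t^{1/p}$ for large $t$ if and only if $|G(iy)|\asymp y^{1-p}$ for large $y$. For $1<p\le2$ this is equivalent to*
$$\alpha=0,\qquad \int_{|s|\le y}(1+s^2)\,d\mu\asymp y^{2-p}\ \text{ for large } y,\qquad \beta=\int s\,d\mu .$$

Finally, the existence of a universal rate is special to dimension one.

**Theorem E.** *Let $N\ge2$, and let $\varepsilon_n>0$ tend to $0$. There is a continuous semigroup $(\phi_t)$ of holomorphic self-maps of the unit ball of $\mathbb C^N$ such that no $\phi_t$ with $t>0$ has a fixed point, and $1-\|\phi_n(0)\|>\varepsilon_n$ for infinitely many $n$.*

The proofs use a primitive of $1/G$, the classical Koenigs function of the semigroup, as an approximate clock for the discrete orbit. Comparing $f$ with the flow of $f-\mathrm{id}$ is a familiar idea in monotone probability [AW]. The slow rotations about distant centres in Theorem E are inspired by Edelstein's example in Hilbert space [E].

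## 2. An approximate clock

Put $d=2d_{\mathbb H}$. Every $F\in\mathcal P$ is zero-free, and $-1/F\in\mathcal P$. The Schwarz–Pick lemma gives
$$|F'(z)|\le\frac{\operatorname{Im}F(z)}{\operatorname{Im}z},\qquad |F(w)|\le e^{d(z,w)}|F(z)|,\qquad \operatorname{Im}F(w)\le e^{d(z,w)}\operatorname{Im}F(z). \tag{2}$$
The last two inequalities follow by integrating the first along a geodesic.

Set $\delta(y)=|G(iy)|/y$. By (2),
$$\delta(y)\ \text{is nonincreasing},\qquad y^2\delta(y)\ \text{is nondecreasing}. \tag{3}$$
In particular, $V$ exists in $(0,\infty]$. Let $H$ be a primitive of $1/G$ on $\mathbb H$.

**Lemma 1.** *Write $z=x+iy\in\mathbb H$.*

*(a) If $|z|\le R$, then $\operatorname{Re}(H(z)-H(iR))\le1/\delta(R)$.*

*(b) As $|z|\to\infty$, with no restriction on the direction,*
$$\operatorname{Re}H(z)\le\frac{y^2-x^2}{2V}+o(|z|^2),\qquad\text{where }1/\infty=0 .$$

*Proof.* Let $(a,c,\nu)$ be the Herglotz data of $-1/G$. Then $a=1/V$ and $|c|\le1/|G(i)|$. Integrating the representation from $i$ to $z$ gives
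$$\operatorname{Re}(H(z)-H(i))=\frac a2(y^2-x^2-1)-cx+\int k(s,z)\,d\nu(s),$$
where
$$k(s,z)=sx+\frac{1+s^2}{2}\log\frac{|s-z|^2}{1+s^2}\le\frac{|z|^2-1}{2}.$$
The inequality follows from $\log u\le u-1$. This proves (a) for $R=1$. For general $R$, replace $G$ by $G(Rz)/R$.

The function $\max(k(s,z),0)/|z|^2$ is at most $1/2$, and for each fixed $s$ it tends to $0$ as $|z|\to\infty$. Dominated convergence gives (b). ∎

In continuous time, $H(z_t)=H(z_0)+t$. In discrete time, interpolate the orbit by the polygonal path
$$\gamma(n+s)=z_n+sG(z_n),\qquad 0\le s\le1 .$$
Its imaginary part is nondecreasing.

**Lemma 2.** *Suppose $|G(z_0)|\le M\operatorname{Im}z_0$. With constants depending only on $M$, for $n\le t\le n+1$,*
$$d(\gamma(t),z_n)\lesssim1,\qquad |G(\gamma(t))|\asymp|G(z_n)|\lesssim\operatorname{Im}\gamma(t). \tag{4}$$
*Moreover, for $0\le s\le t$,*
$$|H(\gamma(t))-H(\gamma(s))-(t-s)|\lesssim\log\frac{\operatorname{Im}\gamma(t)}{\operatorname{Im}\gamma(s)}. \tag{5}$$

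*Proof.* The segment $[z_0,z_1]$ has $d$-length at most $M$. By Schwarz–Pick, $d(z_n,z_{n+1})\le M$ for all $n$, and hence $|G(z_n)|\le(e^M-1)\operatorname{Im}z_n$. So each segment $[z_n,z_{n+1}]$ has $d$-length at most $e^M-1$, and (4) follows from (2).

On that segment, (2) also gives $|G'|\lesssim\operatorname{Im}G(z_n)/\operatorname{Im}z_n$. Therefore, for $n<t<n+1$,
$$|(H\circ\gamma)'(t)-1|=\frac{|G(z_n)-G(\gamma(t))|}{|G(\gamma(t))|}\lesssim\frac{\operatorname{Im}G(z_n)}{\operatorname{Im}z_n}\lesssim(\log\operatorname{Im}\gamma)'(t).$$
Integrating gives (5). ∎

## 3. Proof of Theorem C

By the Denjoy–Wolff theorem, $z_t=x_t+iy_t\to\infty$. In either time setting, the preceding section gives
$$t\le\operatorname{Re}H(z_t)+O(\log|z_t|)\le\frac{y_t^2-x_t^2}{2V}+o(|z_t|^2). \tag{6}$$

If $V=\infty$, then (6) gives $|z_t|/\sqrt t\to\infty$. The second limit follows from $d_{\mathbb H}(i,z)\ge\frac12\log|z|$.

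If $V<\infty$, then (6) gives $x_t^2\le y_t^2+o(|z_t|^2)$, so the orbit is non-tangential. The angular derivative of $-1/G$ at $\infty$ is $1/V$, so $z_tG(z_t)\to-V$. In the two time settings we obtain, respectively,
$$z_{n+1}^2-z_n^2=2z_nG(z_n)+G(z_n)^2\to-2V,\qquad \frac{d}{dt}z_t^2=2z_tG(z_t)\to-2V.$$
Thus $z_t^2/t\to-2V$. Since $z_t\in\mathbb H$, it follows that $z_t/\sqrt t\to i\sqrt{2V}$. Then $d_{\mathbb H}(z_t,i\sqrt{2Vt})\to0$, which gives the second limit.

Finally, put $d\sigma=(1+s^2)\,d\mu$. We have
$$\operatorname{Im}G(iy)=\alpha y+\int\frac{y}{s^2+y^2}\,d\sigma(s). \tag{7}$$
If $V<\infty$, monotone convergence shows that $\alpha=0$ and $\sigma$ is finite. Whenever $\alpha=0$ and $\int|s|\,d\mu<\infty$,
$$G(z)=\beta-\int s\,d\mu+\int\frac{d\sigma(s)}{s-z}. \tag{8}$$
For finite $\sigma$ we have $iy\int(s-iy)^{-1}d\sigma\to-\sigma(\mathbb R)$. Hence $V<\infty$ is equivalent to (1), and then $V=\sigma(\mathbb R)$. ∎

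## 4. Proof of Theorem A

To handle tangential orbits we need control on entire semicircles.

**Lemma 3.** *There is an absolute constant $A$ with the following property. For $F\in\mathcal P$ and $r>0$, let $E(F,r)$ be the set of $\varrho\in[r,2r]$ such that*
$$A^{-1}|F(ir)|\le|F(z)|\le A|F(ir)|\qquad\text{for all }z\in\mathbb H\text{ with }|z|=\varrho .$$
*Then the closed set $E(F,r)$ has measure at least $r/2$.*

*Proof.* By scaling, take $r=1$. The function $u=\log F-\log F(i)$ satisfies $u(i)=0$ and $|\operatorname{Im}u|\le\pi$. By Parseval's identity, its Cayley transplant to the disc has $H^2$ norm at most $\sqrt2\,\pi$. Hence the norm of $u(z)/(z+i)$ in $H^2(\mathbb H)$ is bounded by an absolute constant.

By the non-tangential maximal theorem [G, Ch. II, Theorem 3.1], the $L^2(\mathbb R)$ norm of
$$u^*(x)=\sup\{|u(z)/(z+i)|:\ |\operatorname{Re}z-x|\le\operatorname{Im}z\}$$
is also bounded by an absolute constant. The semicircle $|z|=\varrho$ lies in the union of the two cones with vertices $\pm\varrho$. So for $1\le\varrho\le2$ we have $|u|\le3\max(u^*(\varrho),u^*(-\varrho))$ on it. Chebyshev's inequality finishes the proof. ∎

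We now prove part 1 of Theorem A. Let $z_0=i$ and $|G(i)|\le M$. Constants depend only on $M$ unless stated otherwise.

The path $\gamma$ satisfies $|\gamma|\ge1$ and tends to $\infty$. For $R\ge1$, let $T(R)$ be the first time at which $|\gamma|=R$.

Write $\delta_n=\delta(Y_n)$, so that $Y_{n+1}=(1+\delta_n)Y_n$. By (3),
$$(1+M)^{-2}\delta_n\le\delta_{n+1}\le\delta_n\le M .$$
Also $Y_{n+1}^2-Y_n^2\ge2\delta(1)$, so $Y_n\to\infty$. The main task is to show that $T(Y_n)=n+O(1/\delta_n)$.

**Step 1. For $r\ge1$, we have $T(2r)-T(r)\gtrsim1/\delta(r)$.**

On $[T(r),T(2r)]$, the Lipschitz function $|\gamma|$ takes every value in $E=E(G,r)$. At times when $|\gamma(t)|\in E$, (4) gives $|\gamma'(t)|\lesssim r\delta(r)$. Integrating over those times gives
$$r/2\le|E|\lesssim r\delta(r)\,(T(2r)-T(r)).$$

**Step 2. If $K,R\ge1$ and $R/K\le|\gamma(t)|\le KR$, then $|t-T(R)|\le C_{K,M}/\delta(R)$.**

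In this step constants may also depend on $K$. If $R\ge2K$, choose $\varrho\in E(G,R/(2K))$. Otherwise put $\varrho=1$. Let $s=T(\varrho)$. Then $s\le t$ and $\varrho\asymp R$.

Join $\gamma(s)$ to $i\varrho$ along the circle $|z|=\varrho$; in the second case this arc is a single point. Then continue vertically to $iKR$. This path has length $\lesssim R$, and $|G|\asymp R\delta(R)$ on it, by (3) and the choice of $\varrho$. Thus $|H(iKR)-H(\gamma(s))|\lesssim1/\delta(R)$. Lemma 1(a), with radius $KR$, now gives
$$\operatorname{Re}\big(H(\gamma(t))-H(\gamma(s))\big)\lesssim1/\delta(R).$$

By (4), $\operatorname{Im}\gamma(s)\gtrsim|G(\gamma(s))|\asymp R\delta(R)$. Hence $\operatorname{Im}\gamma(t)/\operatorname{Im}\gamma(s)\lesssim1/\delta(R)$. Using (5) and $\log u\le u$, we obtain $0\le t-s\lesssim1/\delta(R)$. The same estimate, with the same $s$, applies to $T(R)$ in place of $t$. Subtracting proves the claim.

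**Step 3. If $k<l$ and $\delta_{l-1}\ge\delta_k/2$, then $d(f^{l-k}(iY_k),iY_l)\lesssim1$.**

Conjugating by a dilation, we may assume in this step that $Y_k=1$. The Herglotz data of the rescaled $G$ satisfy $|\beta|\le\delta_k$ and $\mu(\mathbb R)\le\delta_k$. For $y\ge1$,
$$|\operatorname{Re}G(iy)|=\Big|\beta+\int\frac{s(1-y^2)}{s^2+y^2}\,d\mu\Big|\le B(y):=|\beta|+\int\frac{|s|y^2}{s^2+y^2}\,d\mu .$$
The function $B$ is nondecreasing, and
$$\int_1^\infty\frac{B(y)}{y^2}\,dy\le|\beta|+\frac\pi2\mu(\mathbb R)\le3\delta_k .$$

Let $k\le j<l$. The points $f(iY_j)$ and $iY_{j+1}$ both have imaginary part at least $Y_j$. Their difference is $G(iY_j)-i|G(iY_j)|$, which has modulus at most $2|\operatorname{Re}G(iY_j)|$. Hence
$$d(f(iY_j),iY_{j+1})\le\frac{2B(Y_j)}{Y_j}\le\frac{2(1+\delta_j)}{\delta_j}\int_{Y_j}^{Y_{j+1}}\frac{B(y)}{y^2}\,dy .$$
Since $\delta_j\ge\delta_k/2$, these errors sum to at most $12(1+M)$. The claim follows from the triangle inequality, because $f$ does not increase $d$.

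**Step 4. The numbers $e_n=T(Y_n)-n$ satisfy $|e_n|\lesssim1/\delta_n$.**

Let $k<l$ be as in Step 3, and put $m=l-k$. Since $f^m\in\mathcal P$, we may choose $\varrho\in E(f^m,Y_k)$. Put $t=T(\varrho)$.

By (4), both $\gamma(t+m)$ and $f^m(\gamma(t))$ lie within bounded hyperbolic distance of $z_{\lfloor t\rfloor+m}$. Together with the choice of $\varrho$ and Step 3, this gives
$$|\gamma(t+m)|\asymp|f^m(\gamma(t))|\asymp|f^m(iY_k)|\asymp Y_l .$$
Apply Step 2 at time $t$ with $R=Y_k$, and at time $t+m$ with $R=Y_l$. Since $\delta_l\asymp\delta_k$, we get
$$|e_l-e_k|\lesssim1/\delta_k. \tag{9}$$

Given $n$, put $k_0=0$. While $k_j<n$, let $k_{j+1}$ be the least $l>k_j$ such that $l=n$ or $\delta_l<\delta_{k_j}/2$. Estimate (9) applies to each pair $(k_j,k_{j+1})$. The numbers $1/\delta_{k_j}$ with $k_j<n$ at least double at each step and are at most $1/\delta_n$. Their sum is therefore at most $2/\delta_n$. Since $e_0=0$, the claim follows.

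**Step 5. Conclusion.**

Suppose $|z_n|\ge2^jY_n$ for an integer $j\ge0$. Steps 1 and 4 give
$$n\ge T(2^jY_n)\ge T(Y_n)+cj/\delta_n\ge n+(cj-C)/\delta_n .$$
Thus $j\le C/c$, and so $|z_n|\lesssim Y_n$.

For the reverse bound, choose $m$ with $Y_m\le|z_n|<Y_{m+1}$. If $m\ge n$, there is nothing to prove. Otherwise Steps 2 and 4 give $n-m\le|n-T(Y_m)|+|e_m|\le C/\delta_m$. Therefore
$$Y_n\le(1+\delta_m)^{n-m}Y_m\le e^C|z_n| .$$
This proves part 1.

For part 2, fix $t>0$ and apply part 1 to $\mathrm{id}+(t/n)G$. For large $n$ we may take $M=1$. The two recursions are the Euler schemes for $z'=G(z)$ and $Y'=|G(iY)|$. Both equations have locally Lipschitz right-hand sides and solutions defined on $[0,t]$. Hence the $n$-th terms of the schemes converge to $\phi_t(i)$ and $Y(t)$ as $n\to\infty$. ∎

## 5. Proofs of Theorem B and Corollary D

### Every rate belongs to $\mathcal R$

In continuous time take $b=Y$. Then $(\log b)'=\delta(b)$ and $(b^2)'=2b^2\delta(b)$, so $b\in\mathcal R$ by (3).

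In discrete time put $\delta^*=\log(1+\delta)$. This function also satisfies (3), because $\log(1+u)/u$ decreases in $u$. So the solution of $b'=b\,\delta^*(b)$, $b(0)=1$, belongs to $\mathcal R$. Since
$$\int_{Y_k}^{Y_{k+1}}\frac{dy}{y\,\delta^*(y)}\ge1,$$
we have $b(n)\le Y_n$. Consequently
$$\log Y_n=\sum_{k<n}\delta^*(Y_k)\le\sum_{k<n}\delta^*(b(k))\le\delta^*(1)+\int_0^n\delta^*(b(t))\,dt=\delta^*(1)+\log b(n).$$

In both settings, Theorem A therefore gives $b\in\mathcal R$ with
$$|z_t|\asymp b(t),\qquad (\log b)'\asymp\delta(b). \tag{10}$$

### Every $b\in\mathcal R$ is a rate

At each $t>0$, convexity of $b^2$ gives $b'_-\le b'_+$, and concavity of $\log b$ gives the reverse inequality. So $b$ is $C^1$ on $(0,\infty)$, with $b'>0$ and $b\to\infty$. Replacing $b$ by the comparable function $b(t+1)/b(1)$, we may assume that this also holds at $0$ and that $b(0)=1$.

Define $Q$ on $[1,\infty)$ by $Q(b(t))=b(t)/b'(t)$. Then $Q$ is nondecreasing and $Q(y)/y^2$ is nonincreasing. Hence $Q$ is locally Lipschitz, and $yQ'=2\eta Q$ almost everywhere for a measurable $\eta$ with $0\le\eta\le1$. The inverse function of $b$ is
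$$\Phi(R)=\int_1^RQ(y)\,\frac{dy}y .$$

Following the classical exponential representation of Pick functions, set
$$G(z)=\frac z{Q(1)}\exp\int_1^\infty\Big(\frac1{s-z}+\frac1{s+z}-\frac2s\Big)\eta(s)\,ds .$$
The imaginary part of the integral lies in $[-\arg z,\pi-\arg z]$, so $G\in\mathcal P$. On the imaginary axis, $G(iy)=iy/\widetilde Q(y)$, where
$$\widetilde Q(y)=Q(1)\exp\Big(2\int_1^\infty\frac{y^2}{s^2+y^2}\,\eta(s)\,\frac{ds}s\Big).$$
The semigroup generated by $G$ therefore satisfies $\phi_t(i)=i\widetilde\Phi^{-1}(t)$, where $\widetilde\Phi(R)=\int_1^R\widetilde Q\,dy/y$.

Comparing with $Q(y)=Q(1)\exp(2\int_1^y\eta\,ds/s)$ gives $|\log(\widetilde Q/Q)|\le A+B$, where
$$A(y)=\frac2{y^2}\int_1^ys\,\eta(s)\,ds,\qquad B(y)=2y^2\int_y^\infty\frac{\eta(s)}{s^3}\,ds .$$
Both functions take values in $[0,1]$. Hence $\widetilde Q\asymp Q$ and $|\widetilde Q-Q|\lesssim Q(A+B)$.

Differentiation gives $y(B-A)'=2(A+B)-4\eta$. Integrating by parts and using $|B-A|\le1$, we obtain
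$$\int_1^RQ(A+B)\,\frac{dy}y=\frac12\int_1^RQ\,(B-A)'\,dy+\int_1^RQ'\,dy\le2Q(R).$$
Thus $|\widetilde\Phi(R)-\Phi(R)|\le C\min(Q(R),\widetilde Q(R))$. As $Q$ and $\widetilde Q$ are nondecreasing, this implies
$$\widetilde\Phi(R)\le\Phi(e^CR),\qquad \Phi(R)\le\widetilde\Phi(e^CR).$$
Taking inverses gives $|\phi_t(i)|\asymp b(t)$. This proves Theorem B. ∎

### Proof of Corollary D

Take $b$ as in (10). If $\delta(y)\asymp y^{-p}$, then $(b^p)'\asymp1$, so $b(t)\asymp t^{1/p}$.

Conversely, suppose $b(t)\asymp t^{1/p}$. By monotonicity it makes no difference whether this is assumed for integer or real $t$. For a sufficiently large fixed $K$ and all large $t$, concavity gives
$$\tfrac t2(\log b)'(t)\le\log\frac{b(t)}{b(t/2)}\le C,\qquad Kt(\log b)'(t)\ge\log\frac{b(Kt)}{b(t)}\ge1 .$$
Hence $\delta(b(t))\asymp1/t\asymp b(t)^{-p}$. This proves the first equivalence.

Now let $1<p\le2$ and $W(y)=\sigma([-y,y])$. By (7),
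$$|G(iy)|\ge\alpha y+W(y)/(2y). \tag{11}$$
So either of the two conditions being compared implies $\alpha=0$ and $W(y)\lesssim y^{2-p}$. Dyadic summation then gives $\int_{|s|>y}d\sigma/|s|\le Cy^{1-p}$. In particular, (8) applies, and for $K\ge1$,
$$\Big|G(iy)-\beta+\int s\,d\mu\Big|\le\frac{W(Ky)}y+C(Ky)^{1-p}. \tag{12}$$

If the conditions on $(\alpha,\beta,\mu)$ hold, then (11) and (12) with $K=1$ give $|G(iy)|\asymp y^{1-p}$.

Conversely, suppose $|G(iy)|\asymp y^{1-p}$. Letting $y\to\infty$ in (12) gives $\beta=\int s\,d\mu$. Taking $K$ large and fixed in (12) then gives $W(Ky)\gtrsim y^{2-p}$. ∎

## 6. Proof of Theorem E

We work in the Siegel model of the ball of $\mathbb C^2$,
$$\mathbb S=\{(z,w):h(z,w)>0\},\qquad h=\operatorname{Im}z-|w|^2,$$
with Kobayashi distance $k$ and Kobayashi metric $\kappa$. For a holomorphic vector field $X=(X_1,X_2)$, the derivative of $h$ along its flow is $Xh=\operatorname{Im}X_1-2\operatorname{Re}(\bar wX_2)$.

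Let $\mathcal C$ be the convex cone of fields that satisfy, on each set $\{h\ge\epsilon\}$ with $\epsilon>0$ and for some $C=C(X,\epsilon)$,
$$|X_1|\le\frac C{|z|},\qquad |X_2|\le\frac C{|z|^{3/2}},\qquad 0\le Xh\le\frac{C\operatorname{Im}z}{|z|^2}. \tag{13}$$
Each such field generates a semigroup, since a trajectory stays in a set $\{h\ge\epsilon\}$ on which the field is bounded.

Let $\overline{\mathcal C}$ be the closure of $\mathcal C$ under locally uniform convergence. For any generator we have $X(\phi_t(p))=d\phi_t(p)X(p)$, and therefore
$$k(p,\phi_t(p))\le t\,\kappa(p;X(p)). \tag{14}$$
So, for a convergent sequence of generators, the trajectories from $p$ stay in one compact set on bounded time intervals. It follows that every $X\in\overline{\mathcal C}$ generates a semigroup, and that $\phi_t(p)$ depends continuously on $X$.

For $a,v>0$, put $\theta=v/(2a^2)$ and
$$R_{a,v}=\big(v(1-w/a),\ i\theta(w-a)\big).$$
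This field generates a rotation about $\{w=a\}$. It satisfies $R_{a,v}h=0$, and $R_{a,v}\to(v,0)$ as $a\to\infty$.

**Lemma 4.** *The field $R_{a,v}$ belongs to $\overline{\mathcal C}$.*

*Proof.* The automorphism $(z,w)\mapsto(z-2iaw+ia^2,w-a)$ preserves $h$. On each set $\{h\ge\epsilon\}$ it changes $|z|$ and $\operatorname{Im}z$ by bounded factors, so it and its inverse preserve $\mathcal C$. It carries $R_{a,v}$ to $(0,i\theta w)$. It therefore suffices to approximate the latter field.

For $S>0$, let $\psi_S(z)=i\theta S/(S-i-z)$. Then $\operatorname{Re}\psi_S\le0$ and $L:=\sup_{\mathbb H}|z\psi_S(z)|<\infty$. For $m>0$, set
$$\psi(z)=\psi_S(z)\frac{im}{z+im},\qquad g(z)=8Lm\Big(\frac1{m-z}-\frac1{m+z}\Big).$$
Since $|\psi-\psi_S|\le L/m$ and $|\psi|\le Lm/|z|^2$,
$$\operatorname{Re}\psi\le\frac{Lm}{\max(m,|z|)^2}\le\frac{4Lm}{|m-z|^2}.$$
Thus $X=(g(z),\psi(z)w)$ satisfies $Xh\ge8Lm\,h/|m-z|^2\ge0$. The upper bounds in (13) follow from $|w|^2\le\operatorname{Im}z$ and from $|m\pm z|\asymp|z|$ on $\{\operatorname{Im}z\ge\epsilon\}$. So $X\in\mathcal C$.

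As $m\to\infty$, $X$ tends to $(0,\psi_Sw)$. As $S\to\infty$, this tends to $(0,i\theta w)$. ∎

**Lemma 5.** *Let $X\in\mathcal C$ and $v>0$. There are a point $p\in\mathbb S$, a compact set $K\subset\mathbb S$ and times $t_a\to\infty$ such that, for all large $a$, the trajectory of $X+R_{a,v}$ from $p$ lies in $K$ at time $t_a$.*

*Proof.* Choose $A\ge1$ so large that $|X_1|\le v/8$ on $\{h\ge A\}$, and let $p=(iA,0)$. The trajectory $(z(t),w(t))$ stays in that set, so $|z|\ge1$. All constants below are independent of $a$.

Put $T=2\pi/\theta\asymp a^2$ and $w_0(t)=a(1-e^{i\theta t})$. Variation of constants gives
$$|w(t)-w_0(t)|\le CI(t),\qquad I(t)=\int_0^t|z(s)|^{-3/2}\,ds .$$
Let $t_1\le3T/2$ be maximal such that $|w-w_0|\le a/8$ on $[0,t_1]$.

The set $\{t\in[0,t_1]:|w_0(t)|\le a/4\}$ consists of at most two intervals. On them $|w|\le3a/8$, so $(\operatorname{Re}z)'\ge v/2$. Each interval therefore contributes at most $\frac2v\int_{\mathbb R}\max(1,|x|)^{-3/2}dx$ to $I(t_1)$. At all other times $|z|\ge|w|^2\ge a^2/64$, and these times contribute $O(Ta^{-3})$.

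Hence $I(t_1)=O(1)$. For large $a$, maximality forces $t_1=3T/2$. On $[0,3T/2]$ we thus have
$$w=w_0+O(1),\qquad \int|z|^{-2}dt=O(1),\qquad \int|z|^{-1}dt=O(a),$$
the last by Cauchy–Schwarz. Since $(z-2iaw)'=X_1-2iaX_2$, it follows that
$$z=2iaw+O(a). \tag{15}$$

In particular, $\operatorname{Re}z(t)=2a^2\sin\theta t+O(a)$. So $\operatorname{Re}z$ vanishes at some time $t_a$ with $\theta t_a=2\pi+O(1/a)$. At that time $w=O(1)$.

By (15), $|w|^2\lesssim1+|z|^2/a^2$. Using (13) and $h\ge1$, we get
$$h'\lesssim\frac{h+|w|^2}{|z|^2}\lesssim h\,(|z|^{-2}+a^{-2}).$$
The last factor has bounded integral over $[0,3T/2]$, so $h=O(1)$ there. At time $t_a$, therefore, both $w$ and $z=i(h+|w|^2)$ are bounded, while $h\ge A$. ∎

*Proof of Theorem E.* Let $X^0=(-1/z,0)\in\mathcal C$ and $\mathcal F=X^0+\overline{\mathcal C}$. This is a completely metrizable subset of $\overline{\mathcal C}$. Every $X\in\mathcal F$ has $Xh>0$, so no $\phi_t^X$ with $t>0$ has a fixed point.

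Put $q=(i,0)$ and
$$U_j=\Big\{X\in\mathcal F:\ k(q,\phi_n^X(q))<\tfrac12\log(1/\varepsilon_n)\ \text{ for some }n\ge j\Big\}.$$
Each $U_j$ is open. To see that it is dense, take $X\in X^0+\mathcal C$ and $v>0$. By Lemma 4, $X+R_{a,v}\in\mathcal F$. For its flow, with $p$ and $t_a$ from Lemma 5 and $n=\lfloor t_a\rfloor$,
$$k(q,\phi_n(q))\le k(q,\phi_{t_a}(p))+k(\phi_{t_a-n}(p),q).$$
By Lemma 5 and (14), the right side stays bounded as $a\to\infty$, while $n\to\infty$. Hence $X+R_{a,v}\in U_j$ for large $a$. Letting $a\to\infty$ and then $v\to0$ shows that $X\in\overline{U_j}$. So $U_j$ is dense.

By Baire's theorem, some $X$ belongs to every $U_j$. Transfer its semigroup to the ball by a biholomorphism sending $q$ to $0$. The inequality $1-\|\zeta\|\ge e^{-2k(0,\zeta)}$ proves the theorem for $N=2$.

For $N>2$, use the semigroup $(\phi_t(z,w),w')$ on the Siegel domain $\{h(z,w)>\|w'\|^2\}$, where $w'\in\mathbb C^{N-2}$. ∎

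## References

[AW] M. Anshelevich and J. D. Williams, *Limit theorems for monotonic convolution and the Chernoff product formula*, arXiv:1209.4260.

[B] D. Betsakos, *On the rate of convergence of parabolic semigroups of holomorphic functions*, Anal. Math. Phys. 5 (2015).

[BCZ] D. Betsakos, F. J. Cruz-Zamorano and K. Zarvalis, *On the rates of convergence of orbits in semigroups of holomorphic functions*, arXiv:2503.20388.

[BCD] F. Bracci, M. D. Contreras and S. Díaz-Madrigal, *Continuous Semigroups of Holomorphic Self-maps of the Unit Disc*, Springer, 2020.

[ChZ] A. Christodoulou and K. Zarvalis, *Semigroup models for discrete holomorphic iteration in the unit disc*, arXiv:2511.19022.

[CZ1] F. J. Cruz-Zamorano and K. Zarvalis, *Extremal rate of convergence in continuous dynamics*, arXiv:2510.20953.

[CZ2] F. J. Cruz-Zamorano and K. Zarvalis, *Extremal rate of convergence in discrete hyperbolic and parabolic dynamics*, arXiv:2510.12501.

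[E] M. Edelstein, *On non-expansive mappings of Banach spaces*, Proc. Cambridge Philos. Soc. 60 (1964).

[EKRS] M. Elin, D. Khavinson, S. Reich and D. Shoikhet, *Linearization models for parabolic dynamical systems via Abel's functional equation*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 439–472.

[G] J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.

[W] J.-C. Wang, *The central limit theorem for monotone convolution with applications to free Lévy processes and infinite ergodic theory*, arXiv:1306.0544.
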